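\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[CR quadrics with a symmetry property]{A short proof of the characterization\\ of CR quadrics with a symmetry property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\la}{\mathfrak}
\newcommand{\g}{\la{g}}
\newcommand{\ga}{\la{a}}
\newcommand{\gb}{\la{b}}
\newcommand{\gk}{\la{k}}
\newcommand{\gl}{\la{l}}
\newcommand{\gs}{\la{s}}
\newcommand{\h}{\la{h}}
\newcommand{\p}{\la{p}}
\newcommand{\rad}{\la{r}}
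\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Altomani and Medori characterized the CR quadrics having an automorphism of finite order that reverses the gradation of the Levi-Tanaka algebra. We give a short proof of their theorem. The automorphism comes from a single $\la{sl}(2,\R)$-triple, built in the same way for all quadrics. It has order $2$ or $4$, and order $2$ in the compact case.

We also show by an example that two series, $\mathrm B_\ell$ and $\mathrm C_\ell$, have to be added to the list of simple ideals in the original statement.
\end{abstract}
\maketitle

\section{Introduction}
A nondegenerate hermitian form $H\colon\C^n\times\C^n\to\C^k$, whose values span $\C^k$, defines the affine quadric
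$Q=\{(z,w)\mid \mathrm{Im}\,w=H(z,z)\}$.
This is a dense open part of a homogeneous CR manifold $\hat Q$, whose infinitesimal automorphisms form a graded Lie algebra $\g=\bigoplus\g_p$. The gradation is the eigenspace decomposition of an element $E\in\g_0$.

W.~Kaup \cite{Kaup} studied the quadrics with \emph{property $(S)$}, for which some involutive automorphism of $\hat Q$ sends $E$ to $-E$. A.~Altomani and C.~Medori \cite{AM} allowed any finite order, and called the resulting condition $(\tilde S)$. Their main result \cite[Theorem 6.3]{AM} says that $(\tilde S)$ holds exactly when $E$ lies in a Levi factor $\gs$ of $\g$ and the simple ideals of $\gs$ belong to an explicit list. The proof relies on a factorization of the automorphism into exponentials, on theorems of Borel-Mostow, Taft and Tits, and on a computation in the Weyl group of each real form. A second case by case analysis controls the order.

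The proof given here needs none of these tools. It has three steps. An automorphism reversing $E$ can be replaced by an inner one. Inner automorphisms are trivial on $\g/[\g,\g]$, and this puts $E$ in $\gs$. Finally, the rotation by a right angle in a principal $\mathrm{SL}(2,\R)$ of $\gs$ acts on $E$ as the longest element $w_0$ of the Weyl group. We obtain that \emph{$(\tilde S)$ holds if and only if $E\in\gs$ and $w_0E=-E$}. The same rotation has order $2$ or $4$, and gives property $(S)$ when $\hat Q$ is compact. The classification of simple Lie algebras serves only to rewrite $w_0E=-E$ as a list.

Our list differs from that of \cite{AM} in one respect: it contains ideals of kind $1$ and type $\mathrm B_\ell^\C$ or $\mathrm C_\ell^\C$. In the last section we show that they do occur for quadrics with property $(\tilde S)$, so that this correction is necessary.

The Lie theoretic ideas are not new. For gradations with degrees $0,\pm1$ only, V.~Morinelli and K.-H.~Neeb \cite[\S3]{MoNe} determined when $E$ is conjugate to $-E$, and the passage through $[\g,\g]$ in our Lemma~\ref{lem:levi} appears in their Proposition~3.2. The principal triple is due to B.~Kostant \cite{Ko}, and for restricted roots to Kostant and S.~Rallis \cite{KR}. For split groups it is well known that $w_0$ has a representative whose square is central of order at most two (see \cite[Lemma 3.1]{AH}).

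\section{CR quadrics and Levi-Tanaka algebras}
We collect the standard facts that we use (see \cite{Ta,MN97,IK} and \cite[\S\S1--2]{Kaup}).

Put $\g_{-1}=\C^n$ and $\g_{-2}=\R^k$, with the bracket $[X,Y]=\mathrm{Im}\,H(X,Y)$ on $\g_{-1}$. The \emph{Levi-Tanaka algebra} $\g=\bigoplus_{p\geq-2}\g_p$ is the largest graded real Lie algebra with this negative part in which $\g_0$ acts $\C$-linearly on $\g_{-1}$ and
\begin{equation}\label{eq:cent}
\text{the centralizer of $\g_{-1}$ is $\g_{-2}$.}
\end{equation}
It has finite dimension and trivial center, and $\g_{-2}=[\g_{-1},\g_{-1}]$. The center of $\g_0$ contains two $\ad$-semisimple elements: the \emph{characteristic element} $E$, acting as $p\,\Id$ on $\g_p$, and an element $J$, acting as the complex structure on $\g_{-1}$ and as zero on $\g_{-2}$. The subscripts $+$ and $-$ will denote the sums of the components of positive and of negative degree, and $\p=\g_0\oplus\g_+$.

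The CR automorphisms of $\hat Q$ form a Lie group $\G$ with Lie algebra $\g$. Its identity component $\G^0$ is transitive on $\hat Q$, and $\Ad$ identifies it with $\Int(\g)$. At the base point $o$ the isotropy subalgebra is $\p$, and the complex tangent space is $(\g_{-1}\oplus\p)/\p$.

\begin{defn}
An element $\gamma\in\G$ \emph{reverses $E$} if $\Ad(\gamma)E=-E$. We say that $\hat Q$ has \emph{property $(\tilde S)$} if an element of finite order reverses $E$, and \emph{property $(S)$} if an element of order $2$ does.
\end{defn}

There are quadrics with $\g_3\neq0$ (see \cite{Me}). They cause no difficulty here: an automorphism of $\g$ sending $E$ to $-E$ maps $\g_p$ onto $\g_{-p}$, so its existence forces $\g_p=0$ for $p>2$.

\begin{lem}\label{lem:inner}
If an element of $\G$ reverses $E$, then so does an element of $\G^0$.
\end{lem}
\begin{proof}
Write the given element as $gh$, with $g\in\G^0$ and $h\cdot o=o$. Since $\Ad(h)$ preserves $\p$ and $\g_{-1}\oplus\p$, the element $\Ad(h)E$ lies in $\p$ and acts as $-\Id$ on $(\g_{-1}\oplus\p)/\p$. By \eqref{eq:cent} its component of degree $0$ is $E$. As $\g_p=0$ for $p>2$, there are $X_1\in\g_1$ and $X_2\in\g_2$ with
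\[
\Ad(h)E=E+X_1+X_2=\Ad(u)E,\qquad u=\exp\bigl(-X_1-\tfrac12X_2\bigr).
\]
Hence $gu\in\G^0$ reverses $E$.
\end{proof}

\section{Levi-Malcev decomposition}\label{s:levi}
A commuting family of semisimple derivations of a finite dimensional real Lie algebra leaves some Levi factor invariant \cite{Mo}. In particular $\g$ has graded Levi factors (see also \cite{MN02}). We fix any one of them, $\gs$, and write
\[
\g=\gs\oplus\rad,\qquad E=E_\gs+E_\rad,\qquad J=J_\gs+J_\rad,
\]
where $\rad$ is the radical. Both $E$ and $E_\gs$ normalize $\gs$, so $[E_\rad,\gs]\subset\gs\cap\rad=0$. Thus $E_\gs$ defines the gradation of $\gs$.

\begin{lem}\label{lem:levi}
If $g\in\G^0$ reverses $E$, then $E=E_\gs$, and $E$ is $\Int(\gs)$-conjugate to $-E$.
\end{lem}
\begin{proof}
The connected group $\G^0$ acts trivially on $\g/[\g,\g]$, so $2E=E-\Ad(g)E$ lies in $[\g,\g]$. Then $E_\rad\in[\g,\g]\cap\rad$, and the elements of this ideal are $\ad$-nilpotent \cite[I, \S5.3]{Bou}. On the other hand $E_\gs$, being a semisimple element of $\gs$, acts semisimply on $\g$. So $\ad E_\rad=\ad E-\ad E_\gs$ is a difference of commuting semisimple operators. It follows that $\ad E_\rad=0$, that is $E_\rad=0$. For the last assertion, note that $g$ induces an inner automorphism of $\g/\rad\simeq\gs$.
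\end{proof}

\section{The semisimple case}
We now study the graded semisimple algebra $\gs$, without any symmetry assumption. For restricted roots we refer to \cite[Chapter VI]{Kn}.

Choose a maximal $\R$-diagonalizable subalgebra $\ga\subset\gs$ containing $E_\gs$, a closed Weyl chamber $C\subset\ga$ containing $E_\gs$, and a Cartan subalgebra $\h\supset\ga$ of $\gs$. Let $\B$ be a system of simple roots of $(\gs^\C,\h^\C)$ that are nonnegative on $C$, and $w_0$ the longest element of the Weyl group of $(\gs^\C,\h^\C)$.

Call $X\in\h^\C$ \emph{dominant} if $\alpha(X)\geq0$ for all $\alpha\in\B$. The value of a fundamental weight on a dominant $X$ is the largest eigenvalue of $X$ in the corresponding representation, so conjugate dominant elements coincide. In particular:
\begin{equation}\label{eq:dom}
\text{$-w_0E_\gs$ is the only dominant $\Int(\gs^\C)$-conjugate of $-E_\gs$.}
\end{equation}

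\subsection{The automorphism}
\begin{lem}\label{lem:gamma}
There is $\gamma\in\Int(\g)$ with
\[
\gamma E_\gs=w_0E_\gs,\qquad \gamma^4=\Id,\qquad \gamma^2|_\gs=\Id .
\]
\end{lem}
\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be the simple restricted roots for $C$. Pick root vectors $X_i\in\gs^{\lambda_i}$ and $Y_i\in\gs^{-\lambda_i}$ such that $[X_i,Y_i]$ is the coroot $\lambda_i^\vee\in\ga$. For $i\neq j$ we have $[X_i,Y_j]=0$, because $\lambda_i-\lambda_j$ is not a root. Define $Z=\sum c_i\lambda_i^\vee\in\ga$ by the conditions $\lambda_i(Z)=2$, and put $X=\sum X_i$, $Y=\sum c_iY_i$. Then
\[
[Z,X]=2X,\qquad [Z,Y]=-2Y,\qquad [X,Y]=Z .
\]
Like every finite dimensional representation of $\la{sl}(2,\R)$, the adjoint action of this triple on $\g$ integrates to $\mathrm{SL}(2,\R)$. Let
\[
\gamma=\exp\bigl(\tfrac\pi2\ad(X-Y)\bigr)
\]
be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\gamma Z=-Z$, $\gamma^4=\Id$, and $\gamma^2$ acts as $(-1)^m$ on the $m$-eigenspace of $\ad Z$. On $\gs$ these eigenvalues are even, so $\gamma^2|_\gs=\Id$.

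The element $Z$ is interior to $C$. Hence $\ga$ is the set of elements of $\gs$ that commute with $Z$ and have real eigenvalues. Therefore $\gamma$ preserves $\ga$ and permutes its chambers, and $\gamma Z=-Z$ gives $\gamma C=-C$. Thus $-\gamma E_\gs\in C$ is a dominant conjugate of $-E_\gs$, and we conclude by \eqref{eq:dom}.
\end{proof}

\subsection{Simple ideals}
It remains to read the equation $w_0E_\gs=-E_\gs$ on the Satake diagram of $\gs$ (see \cite{Ar}). Its black nodes are the simple roots vanishing on $\ga$. There is an involution $\epsilon$ of the Dynkin diagram such that the complex conjugate of a white root $\alpha$ is $\epsilon\alpha$ plus a sum of black roots. A simple ideal of \emph{real type} has a connected diagram. One of \emph{complex type} has two components, with nodes $\alpha_j$ and $\alpha_j'=\epsilon\alpha_j$, numbered as in \cite{Bou}. The \emph{degree} of a root $\alpha$ is $\alpha(E_\gs)$, and the \emph{kind} of a simple ideal is the largest degree of its roots. It is $0$, $1$ or $2$.

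The projection $\g\to\gs$ is a surjective homomorphism of graded algebras. Hence $\gs_{-2}=[\gs_{-1},\gs_{-1}]$, so simple roots have degree $0$ or $1$. Those of degree $1$ will be called \emph{marked}. For the same reason $J_\gs$ is central in $\gs_0$, so it lies in $\h$, and $\alpha(J_\gs)$ is $\pm\ii$ for roots of odd degree and $0$ for roots of even degree. Set
\[
\Phi=\{\alpha\in\B\mid\alpha(J_\gs)=-\ii\}.
\]
Black roots have degree $0$, so conjugation gives $\epsilon\Phi=\{\alpha\in\B\mid\alpha(J_\gs)=\ii\}$. The set of marked nodes is thus the disjoint union of $\Phi$ and $\epsilon\Phi$.

Now let $\delta$ be the highest root of a connected component. If $\delta$ has degree $1$, the component has a single marked node. If $\delta$ has degree $2$, then $\delta(J_\gs)=0$, so the component has one node in $\Phi$ and one in $\epsilon\Phi$. In both cases \emph{the marked nodes have coefficient $1$ in $\delta$}.

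\begin{lem}\label{lem:e7}
A component of type $\mathrm E_7$ has no marked node.
\end{lem}
\begin{proof}
The claim concerns $\g/\rad$, so we may take $\gs$ invariant under $\ad J$ as well (\S\ref{s:levi}). Suppose that a simple ideal $\gb$ of $\gs^\C$ of type $\mathrm E_7$ has a marked node. This can only be $\alpha_7$, so $\gb=\gb_{-1}\oplus\gb_0\oplus\gb_1$, and for one choice of the sign $D=E\pm\ii J$ commutes with $\gb$. The eigenvalues of $\ad D$ are $-2$ on $\g_{-2}^\C$, $-2$ and $0$ on $\g_{-1}^\C$, and $0$ on $\g_0^\C$. Hence the $(-2)$-eigenspace $M$ in $\g_-^\C$ is a graded $\gb$-module, with only two degrees, and $\gb_{-1}$ commutes with the $0$-eigenspace in $\g_{-1}^\C$. By \eqref{eq:cent}, $\gb$ must act nontrivially on $M$.

Take in $M$ a homogeneous highest weight vector of weight $\lambda\neq0$. The submodule it generates contains the weight $-\lambda$, in a degree lower by $2\lambda(E_\gb)$, where $E_\gb\in\gb$ defines the gradation of $\gb$. So $2\lambda(E_\gb)\leq1$. But $E_\gb$ has coordinates $\frac12(2,3,4,6,5,4,3)$ in the basis of simple coroots, so $\lambda(E_\gb)\geq1$, a contradiction.
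\end{proof}

\begin{prop}\label{prop:list}
We have $w_0E_\gs=-E_\gs$ if and only if each simple ideal of $\gs$ of positive kind is one of the following.
\begin{enumerate}
\item Kind $2$, real type: $\mathrm{A_\ell\,III/IV}$, $\mathrm{D_\ell\,Ib/IIIb}$ or $\mathrm{E\,II/III}$, where $\Phi$ consists of one white node not fixed by $\epsilon$.
\item Kind $2$, complex type, $\Phi=\{\alpha_i,\alpha_j'\}$ with $i\neq j$:
\begin{itemize}
\item $\mathrm A_\ell^\C$ with $i+j=\ell+1$;
\item $\mathrm D_\ell^\C$ with $\ell$ even and $i,j\in\{1,\ell-1,\ell\}$;
\item $\mathrm D_\ell^\C$ with $\ell$ odd and $\{i,j\}=\{\ell-1,\ell\}$;
\item $\mathrm E_6^\C$ with $\{i,j\}=\{1,6\}$.
\end{itemize}
\item Kind $1$, complex type, $\Phi=\{\alpha_j\}$ or $\{\alpha'_j\}$:
\begin{itemize}
\item $\mathrm A_\ell^\C$ with $2j=\ell+1$;
\item $\mathrm D_\ell^\C$ with $j=1$, or with $\ell$ even and $j\in\{\ell-1,\ell\}$;
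\item $\mathrm B_\ell^\C$ with $j=1$, or $\mathrm C_\ell^\C$ with $j=\ell$.
\end{itemize}
\end{enumerate}
\end{prop}
\begin{proof}
The map $-w_0$ is an automorphism of each component of the Dynkin diagram, and the equation says that it preserves the set of marked nodes. The relevant data, from the plates of \cite{Bou}, are below. We omit $\mathrm E_7$ by Lemma~\ref{lem:e7}, and $\mathrm E_8$, $\mathrm F_4$, $\mathrm G_2$ because they have no node of coefficient $1$.
\[
\begin{array}{l|c|c}
\text{type}&\text{nodes of coefficient $1$}&\text{action of $-w_0$ on them}\\ \hline
\mathrm A_\ell&1,\dots,\ell&j\leftrightarrow\ell+1-j\\
\mathrm B_\ell&1&\text{trivial}\\
\mathrm C_\ell&\ell&\text{trivial}\\
\mathrm D_\ell,\ \ell\text{ even}&1,\ \ell-1,\ \ell&\text{trivial}\\
\mathrm D_\ell,\ \ell\text{ odd}&1,\ \ell-1,\ \ell&\ell-1\leftrightarrow\ell\\
\mathrm E_6&1,\ 6&1\leftrightarrow6
\end{array}
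\]
For ideals of complex type, (2) and (3) are the invariant pairs and the fixed nodes in this table.

An ideal of real type and positive kind has two marked nodes, exchanged by $\epsilon$. So it has kind $2$ and is as in (1), which lists all the connected Satake diagrams where $\epsilon$ moves a white node. Such an ideal imposes no condition: a connected diagram on which $-w_0\neq\Id$ has only one nontrivial automorphism, so $-w_0$ is either $\Id$ or $\epsilon$.
\end{proof}

\section{The general case}
\begin{thm}\label{thm:main}
Let $\hat Q$ be a quadric, and $\gs$ a graded Levi factor of its Levi-Tanaka algebra $\g$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\hat Q$ has property $(\tilde S)$;
\item[(ii)] some element of $\G$ reverses $E$;
\item[(iii)] $E=E_\gs$ and $w_0E=-E$;
\item[(iv)] $E=E_\gs$, and all simple ideals of $\gs$ of kind $1$ or $2$ are in the list of Proposition~\textup{\ref{prop:list}}.
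\end{enumerate}
When they hold, $E$ is reversed by an element of $\G^0$ of order $2$ or $4$ whose square acts trivially on $\gs$.
\end{thm}
\begin{proof}
Clearly (i) implies (ii). If (ii) holds, Lemmas~\ref{lem:inner} and~\ref{lem:levi} show that $E=E_\gs$ and that the dominant element $E$ is $\Int(\gs)$-conjugate to $-E$. Then (iii) follows from \eqref{eq:dom}. If (iii) holds, the element $\gamma$ of Lemma~\ref{lem:gamma} reverses $E$. This gives (i) and the last assertion. Finally, (iii) and (iv) are equivalent by Proposition~\ref{prop:list}.
\end{proof}

The quadric $\hat Q$ is compact exactly when $\g=\gs$ \cite[Corollary 5.3]{MN00}. In that case every simple ideal has kind $2$, because its component of lowest degree centralizes $\g_{-1}$. We recover \cite[Theorem 5.7]{AM}, together with an involution.

\begin{cor}
For a compact quadric, properties $(S)$ and $(\tilde S)$ are equivalent. They hold if and only if all simple ideals of $\g$ are as in \textup{(1)} or \textup{(2)} of Proposition~\textup{\ref{prop:list}}.\qed
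\end{cor}

\begin{remark}
The summary in the introduction of \cite{AM} mentions only the condition $E=E_\gs$. The condition on the ideals, which is present in \cite[Theorem 6.3]{AM}, cannot be dropped: the Levi-Tanaka algebra $\la{sl}(4,\C)$ with $\Phi=\{\alpha_1,\alpha_2'\}$ (see \cite{MN98}) gives a compact quadric with $w_0E\neq-E$. For the same reason, \cite[Corollary 7.2]{AM} has to be read under the hypothesis $(\tilde S)$.
\end{remark}

\section{An example}
The last line of Proposition~\ref{prop:list}(3) is missing from \cite[Theorem 6.3]{AM}. We show that all its entries occur. The construction is that of \cite[Example 7.5]{AM}, with $\la{sl}(2,\C)$ replaced by a larger algebra.

\begin{exam}
For $\ell\geq2$, let $\gb$ be $\la{sp}(2\ell,\C)$ with its standard module $U$, or $\la o(2\ell+1,\C)$ with its spin module $U$. The element $E_\gb$ defining the gradation of kind $1$ of $\gb$ has eigenvalues $\pm\frac12$ on $U$, with eigenspaces $U^\pm$. Put
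\[
\gl=\la o(8,\C)\oplus\gb,\qquad V=\C^8\otimes U,\qquad \gk=(\gl\oplus\C T)\ltimes V,
\]
where $V$ is abelian, and $T$ commutes with $\gl$ and acts as $\Id$ on $V$. We realize $\la o(8,\C)$ with the antidiagonal form, and consider the elements of $\gl$
\begin{align*}
A&=\tfrac12\diag(1,1,1,1,-1,-1,-1,-1)+E_\gb,\\
B&=\diag(1,0,0,0,0,0,0,-1).
\end{align*}
Their joint eigenvalues on $\gk$ are $(0,0)$, $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. Regard $\gk$ as a real Lie algebra graded by $E=A+B$. The element $J=\ii(A-B)$ acts as zero on $\gk_{-2}$ and $\gk_0$, and as a complex structure on $\gk_{-1}$. So the bracket on $\gk_{-1}$ is the imaginary part of a hermitian form $H$.

\emph{The form $H$ defines a quadric with property $(\tilde S)$.} Let $e$ be the last basis vector of $\C^8$, so that $e\otimes U^+\subset V_{-1}$. We have $\gl_{-2}=[\gl_{-1},\gl_{-1}]$ and $V_{-2}=e\otimes U^-=[\gb_{-1},e\otimes U^+]$, hence $\gk_{-2}=[\gk_{-1},\gk_{-1}]$. In an irreducible $\gl$-module the vectors killed by $\gl_-$ are those of lowest degree. The centralizer of $\gl_{-1}$ in $\gk$ is therefore $\gk_{-2}\oplus\gb_{-1}\oplus\C T$. No nonzero element of $\gb_{-1}\oplus\C T$ kills $e\otimes U^+$, so $\gk$ satisfies \eqref{eq:cent}. Thus $H$ defines a quadric, whose Levi-Tanaka algebra $\g$ contains $\gk$, with $\g_-=\gk_-$ and characteristic element $E$. The Weyl group of the complex algebra $\gl$ contains $-\Id$, so condition (ii) of Theorem~\ref{thm:main} holds.

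\emph{The algebra $\gb$ is an ideal of $\bar\g=\g/\rad$.} The eigenvalues of $T$ on $\bar\g_-$ lie in $\{0,1\}$. The Killing form puts $\bar\g_+$ in duality with $\bar\g_-$, so the eigenvalues of $T$ on $\bar\g_+$ lie in $\{0,-1\}$. Hence $V_+\subset\rad$, and then $V\subset\rad$, because $V_+$ generates the $\gl$-module $V$. The semisimple algebra $\gl$ embeds in $\bar\g$, and we get $\bar\g_-=\gl_-$. Comparing dimensions, $\bar\g_+=\gl_+$. The subalgebra generated by $\bar\g_-$ and $\bar\g_+$ is normalized by $\bar\g_0$, so it is an ideal, and it equals $\gl$.

Every graded Levi factor of $\g$ has therefore a simple ideal of kind $1$ isomorphic to $\gb$.
\end{exam}

\end{document}
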